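\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,microtype,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem*{question}{Question}

\newcommand*\N{\mathbb{N}}
\newcommand*\F{\mathbb{F}}
\newcommand*\D{\mathbb{D}}
\newcommand*\Nn{\mathrm{N}}
\newcommand*\dd{\mathrm{d}}
\newcommand*\st{\mathrm{st}}
\newcommand*\sth{\mathrel{:}}

\title{On metric approximate subgroups with large covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric subset of a group with a bi-invariant metric, and suppose that $k$ translates of $X$ cover $XX$ up to an error $\delta$. We prove that, in the limit $\delta\to0$, such a set has a Lie model provided only that its covering numbers at each fixed scale are at most $\exp\exp(o(1/\delta))$. The earlier theorems of Hrushovski--Rodr\'{\i}guez Fanlo and Rodr\'{\i}guez Fanlo--Wagner require a bounded ratio between the covering numbers of a power of $X$ and those of $X$. The proof constructs a substitute for Haar measure on $X$, and we show that the doubly exponential bound is optimal for the existence of this measure. We also obtain Lie models from small metric doubling at a single scale.
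\end{abstract}

\maketitle

\section*{Introduction}

A \emph{metric group} is a group with a left-invariant metric $\dd$. Write $\D_r$ for its closed ball of radius $r$ at the identity, and $\Nn_r(X)$ for the largest size of a subset of $X$ whose points are at mutual distance greater than $r$. A symmetric set $X$ is a \emph{$(k,\delta)$-metric approximate subgroup} if $X^2\subseteq EX\D_\delta$ for some $E$ with $|E|\leq k$. The study of product sets up to a metric error goes back to Tao \cite{Tao08}.

Hrushovski \cite{Hr12} proved that ultraproducts of finite approximate subgroups have Lie models, and the classification of Breuillard, Green and Tao \cite{BGT} builds on this. Some restriction on size is necessary, since there are infinite approximate subgroups with no Lie model \cite{HKP}. In metric groups, Hrushovski and Rodr\'{\i}guez Fanlo \cite[Theorems 1 and 20]{HR} obtained a Lie model from the inequality $\Nn_r(X^9)\leq k\Nn_{9r}(X)<\infty$ at infinitely many scales $r$. Rodr\'{\i}guez Fanlo and Wagner \cite[Corollary 2]{RW} weakened this inequality to
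\begin{equation}\label{e:RW}
\Nn_r(X^4)\leq k\cdot\Nn_r(X)<\infty,
\end{equation}
which is the weakest covering hypothesis we know of in the literature. In both results the kernel of the model lies in $X^8$, up to infinitesimals.

A metric approximate subgroup need not satisfy \eqref{e:RW}. The definition gives only $\Nn_{r+2\delta}(X^2)\leq k\Nn_r(X)$, and covering numbers may drop sharply between $r$ and $r+2\delta$. One therefore bounds the covering numbers and finds good scales by the pigeonhole principle. In \cite{HR} the bound is polynomial in $1/\delta$. As there are only about $1/\delta$ scales to choose from, the same argument with \eqref{e:RW} stops at bounds exponential in $1/\delta$.

Our main theorem allows doubly exponential bounds, and does not use a good scale. We state it first for bi-invariant metrics. Theorem~\ref{t:main} is the full version, for left-invariant metrics with the Lipschitz condition of \cite{HR}.

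\begin{theo}[Metric Lie Model]\label{t:easy}
Fix $k\in\N$, and let $(G_m,X_m,\delta_m)_{m\in\N}$ be such that
\begin{enumerate}[label={\textup{(\alph*)}}, wide]
\item $G_m$ is a bi-invariant metric group,
\item $X_m$ is a $(k,\delta_m)$-metric approximate subgroup, with $0<\delta_m\to0$,
\item for each $\varepsilon>0$ and all large $m$, we have $\Nn_\varepsilon(X_m)\leq 2^{2^{\varepsilon/\delta_m}}$.
\end{enumerate}
Let $(G^*,X)$ be a non-principal ultraproduct and $T=\bigcap_{\varepsilon>0}\D_\varepsilon$ its group of infinitesimals. Then $\langle X\rangle T$ has a connected Lie model $\pi\colon H\to L=H/K$ with $T\leq K\subseteq X^4T$ such that
\begin{enumerate}[label={\textup{(\arabic*)}}, wide]
\item $H\cap X^2T$ is commensurable with $X^2T$,
\item $H$ is generated by $H\cap X^4T$, and
\item $\pi(H\cap X^2)$ is a compact neighbourhood of the identity.
\end{enumerate}
\end{theo}

For instance, (c) holds for all subsets of the unitary groups $\mathrm U(d_m)$ with the operator norm, as soon as $\delta_m\log d_m\to0$.

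When a good scale is available, a lower power of $X$ suffices.

\begin{theo}\label{t:onescale}
Fix $k\in\N$. Let $X_m$ be a symmetric subset of a bi-invariant metric group $G_m$, let $0<r_m\to0$, and define $X$ and $T$ as above.
\begin{enumerate}[label={\textup{(\arabic*)}}, wide]
\item If $\Nn_{r_m}(X_m^3)\leq k\Nn_{r_m}(X_m)<\infty$, then the conclusion of Theorem~\ref{t:easy} holds. The exponent in $K\subseteq X^4T$ is optimal.
\item If $\Nn_{r_m}(X_m^2)\leq k\Nn_{r_m}(X_m)<\infty$, then $X$ is covered by $2k$ translates of a definable symmetric set $A\subseteq X^2$ such that $\langle A\rangle T$ has a connected Lie model with $T\leq K\subseteq X^4T$.
\end{enumerate}
\end{theo}

The finitary consequences need no bound on the covering numbers, which enter only through the size of the thickening. For $r>0$ with $\Nn_r(X)<\infty$, put
\[
\Lambda_r(X)\coloneqq\min\Big\{\Nn_r(X),\ \frac{\Nn_r(X^2)}{\Nn_r(X)}\Big\},
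\qquad
R\coloneqq r+\delta\log_2\log_2\big(4\Lambda_r(X)\big).
\]

\begin{coro}\label{c:normal}
Fix $k,n\geq1$. There is an explicit $c=c(k,n)$ with the following property. Let $X$ be a $(k,\delta)$-metric approximate subgroup of a bi-invariant metric group, with $\Nn_r(X)<\infty$. Then $X$ is covered by $c$ translates of a symmetric set $Y\subseteq X^2$ such that
\[x^{-1}Y^nx\subseteq X^4\D_{500n^2R}\quad\text{for all }x\in X^n.\]
\end{coro}

\begin{coro}\label{c:exponent}
Fix $k,N\geq1$. There is $c=c(k,N)$ with the following property. Let $X$ be as in Corollary~\ref{c:normal}, and suppose $\dd(g^N,1)\leq R$ for all $g\in X^2$. Then there is a $(1,cR)$-metric approximate subgroup $Y\subseteq X^4$ such that $c$ translates of $Y\D_{cR}$ cover $X$ and $c$ translates of $X\D_{cR}$ cover $Y$.
\end{coro}

\begin{coro}\label{c:doubling}
Fix $k,n\geq1$. Let $X$ be a symmetric subset of a bi-invariant metric group with $\Nn_r(X^2)\leq k\Nn_r(X)<\infty$. Then $X$ is covered by $2k^{16kn^2}$ translates of a symmetric set $Y\subseteq X^2$ with $Y^n\subseteq X^4\D_{6nr}$.
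\end{coro}

The corresponding results in \cite[Corollaries 2 and 3]{HR} assume $\delta=2^{-m}$ and $\Nn_\delta(X)\leq C^m\Nn_1(X)<\infty$. Taking $r=3\delta$ in that case gives $\Lambda_r(X)\leq kC^m$, so $R=O_{k,C}(2^{-m}\log m)$.

The proofs use a probability measure on $X$ whose translates can all be moved a short distance so as to lie below one measure of bounded mass. We call such a measure \emph{controlled}. By duality, the obstruction to finding one is a kind of paradoxical decomposition. The main new point is that such a decomposition can be composed with itself so that its gain is essentially squared, while its radius decreases by only $O(\delta)$. After $\log\log\Nn_r(X)$ steps the gain exceeds what the covering number allows.

The other ingredients are adaptations of known ideas. The duality between measures and paradoxical decompositions goes back to Tarski. Matching maximal separated sets by Hall's theorem is the classical route to Haar measure on compact groups \cite{Maak}; see also \cite{ST}. Lemmas~\ref{l:tripling} and~\ref{l:doubling} are versions for measures of Ruzsa's triangle inequality and of Tao's argument with symmetry sets \cite{Tao08}. Where \cite{RW} follows Sanders \cite{Sa} and Massicot--Wagner \cite{MW}, we use the sampling argument of Croot and Sisask \cite{CS}. The passage from there to a Lie group follows \cite{Hr12,BGT}.

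One would like to replace (c) by the mere finiteness of $\Nn_\varepsilon(X_m)$. We neither prove nor disprove that statement. We do show that controlled measures can fail to exist immediately beyond the range (c), so a proof would have to do without them.

Section~\ref{s:disc} introduces controlled measures, and Section~\ref{s:prelim} recalls Lie models. The measure is built in Section~\ref{s:build}, and the main theorem is proved in Section~\ref{s:main}. Section~\ref{s:app} derives the corollaries, and Section~\ref{s:sharp} contains the examples.

\subsection*{Notations}
\begin{itemize}[wide, itemsep=2pt]
\item A set $X$ is \emph{symmetric} if $1\in X=X^{-1}$. Translates are left translates. Two sets are \emph{commensurable} if each is covered by finitely many translates of the other. We write $y^x=x^{-1}yx$ and $Y^X=\{y^x\sth y\in Y,\ x\in X\}$.
\item In a metric group, $\D_r(p)=p\D_r$. For $l\geq1$, a set $X$ is \emph{$(l,r_0)$-Lipschitz} if the right translations by its elements are $l$-Lipschitz on $\D_{r_0}$. We use only the consequence that $\D_r^X\subseteq\D_{lr}$ for $r\leq r_0$. For a bi-invariant metric this holds with $l=1$ and any $r_0$.
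\item A \emph{measure} is a finitely supported non-negative function $\omega$ on the group. Its mass is $|\omega|$, its translates are $g\omega$ and $\omega g$, and $*$ is convolution. A measure \emph{on $X$} is one supported in $X$. Random variables take finitely many values.
\end{itemize}

\section{Discretisations and controlled measures}\label{s:disc}

Let $D$ be a symmetric subset of a group $G$. For probability measures $\alpha,\alpha'$, let $\tau_D(\alpha,\alpha')$ be the least probability of the event $y'\notin yD$, over all pairs of random variables $y,y'$ with laws $\alpha,\alpha'$. This quantity is symmetric, invariant under left translations and non-increasing in $D$. Also $\tau_{\{1\}}(\alpha,\alpha')=\frac12\|\alpha-\alpha'\|_1$. Gluing two couplings gives
\begin{equation}\label{e:triangle}
\tau_{D''}(\alpha,\alpha'')\leq\tau_D(\alpha,\alpha')+\tau_{D'}(\alpha',\alpha'')
\quad\text{whenever }DD'\subseteq D''.
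\end{equation}
If $\beta$ is a probability measure on a symmetric set $B$, then
\begin{equation}\label{e:support}
\tau_D(g\beta,\beta)<1\quad\Longrightarrow\quad g\in BDB.
\end{equation}

A probability measure $\mu$ is \emph{$(\kappa,D)$-controlled on $P\subseteq G$} if there is a measure $\omega$ with $|\omega|\leq\kappa$ such that, for each $g\in P$, some probability measure $\lambda_g\leq\omega$ satisfies $\tau_D(g\mu,\lambda_g)=0$. In other words, a random $x$ with law $\mu$ can be coupled with a random $w\in gxD$ whose law is at most $\omega$. Keeping the conditional law of $w$ given $x$, we see that any probability measure $\mu'\leq c\mu$ is then controlled on $P$ by $c\omega$. When $D=\D_r$ we write $\tau_r$ and \emph{$(\kappa,r)$-controlled}.

An \emph{$r$-discretisation} of $X$ is a subset of size $\Nn_r(X)$ whose points are at mutual distance greater than $r$. If $Z$ is one, then $X\subseteq Z\D_r$.

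\begin{lem}\label{l:hall}
Let $X$ be a symmetric subset of a metric group with $\Nn_r(X)<\infty$.
\begin{enumerate}[label={\textup{(\arabic*)}}, wide]
\item If $\Nn_r(X^{n+1})\leq\kappa\Nn_r(X)$, then some probability measure on $X$ is $(\kappa,r)$-controlled on $X^n$.
\item Some probability measure on $X$ is $(\Lambda_r(X),r)$-controlled on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z$ and $W$ be $r$-discretisations of $X$ and $X^{n+1}$, and take $g\in X^n$. For $S\subseteq gZ$, the set $S\cup(W\setminus S\D_r)$ is an $r$-separated subset of $X^{n+1}$. Hence $|S|\leq|W\cap S\D_r|$. By Hall's marriage theorem, there is an injection $gZ\to W$ moving each point by at most $r$. So the uniform measure on $Z$ is controlled by $1_W/|Z|$.

(2) The point mass at $1$ is $(\Nn_r(X),r)$-controlled on $X$ by $1_Z$. Combine this with (1).
\end{proof}

\begin{lem}\label{l:packing}
Let $A$ be symmetric, and let $\mu$ be a probability measure on $A$ that is $(\kappa,D)$-controlled on $P$. Then any subset of $P$ with more than $\kappa$ elements contains $g\neq h$ with $g^{-1}h\in AD^2A$.
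\end{lem}

\begin{proof}
The measures $\lambda_g\leq\omega$ have mass $1$, so their supports cannot be pairwise disjoint. The support of $\lambda_g$ lies in $gAD$.
\end{proof}

The next two lemmas extend control to all powers of a set.

\begin{lem}\label{l:tripling}
Let $X$ be symmetric, and let $\mu$ be a probability measure on $X$ that is $(\kappa,D)$-controlled on $X^2$. Then $\mu$ is $(\kappa^n,(D^{X^{n+1}})^n)$-controlled on $X^n$ for every $n\geq1$.
\end{lem}

\begin{proof}
Let $\omega$ witness the hypothesis, and take $g=x_1\cdots x_n\in X^n$. Put $z_0=1$. We choose random pairs $(z_i,w_i)$ for $i=1,\ldots,n$ in turn. Given the earlier choices, $z_{i-1}^{-1}x_i$ is a fixed element of $X^2$. So we can choose $z_i$ with conditional law $\mu$, and $w_i$ with conditional law at most $\omega$, such that
\[w_i=v_id_i,\qquad v_i=z_{i-1}^{-1}x_iz_i,\qquad d_i\in D.\]
Then $w_1\cdots w_n$ has law at most $\omega^{*n}$, and $v_1\cdots v_n=gz_n$ has law $g\mu$. Finally,
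\[w_1\cdots w_n=gz_n\cdot\prod_{i=1}^n d_i^{\,v_{i+1}\cdots v_n},\]
where $v_{i+1}\cdots v_n=z_i^{-1}x_{i+1}\cdots x_nz_n\in X^{n+1}$.
\end{proof}

\begin{lem}\label{l:doubling}
Let $X$ be symmetric, and let $\mu$ be a probability measure on $X$ that is $(\kappa,D)$-controlled on $X$, with $\kappa\in\N$. Then $X$ is covered by $2\kappa$ translates of a symmetric set $A\subseteq X^2$ carrying a probability measure $\nu$ with the following property. For every $n\geq1$, both $\mu$ and $\nu$ are $((2\kappa^2)^{n+2},(D^{X^c})^c)$-controlled on $A^n$, where $c$ depends only on $n$.
\end{lem}

\begin{proof}
Let $\omega$ witness the hypothesis, and consider the symmetric set
\[A=\{a\in X^2\sth\tau_{D^2}(a\mu,\mu)\leq1-\tfrac1{2\kappa}\}.\]
Take $2\kappa$ distinct elements $x_i\in X$, and write $\lambda_i=\lambda_{x_i}$. By Cauchy--Schwarz,
\[\sum_{i,j}\sum_p\frac{\lambda_i(p)\lambda_j(p)}{\omega(p)}\geq\frac{(2\kappa)^2}{\kappa}=4\kappa,\]
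where $p$ runs over the support of $\omega$. The terms with $i=j$ contribute at most $2\kappa$. As $\lambda_i\lambda_j/\omega\leq\min\{\lambda_i,\lambda_j\}$, there are $i\neq j$ such that $\min\{\lambda_i,\lambda_j\}$ has mass at least $1/(2\kappa)$. By \eqref{e:triangle}, $x_i^{-1}x_j\in A$. Thus a maximal $E\subseteq X$ with $e^{-1}e'\notin A$ for $e\neq e'$ has $|E|<2\kappa$, and $X\subseteq EA$.

Take $g=a_1\cdots a_n\in A^n$. Conditioning a coupling of $a_i\mu$ and $\mu$ on success, we get a random pair $(u_i,u_i')$ with $u_i\in a_iu_i'D^2$, each coordinate having law at most $2\kappa\mu$. Choose these pairs independently, and let $u_{n+1}$ be independent of them with law $\mu$. Put $u_0'=1$ and $v_i=(u'_{i-1})^{-1}u_i$ for $1\leq i\leq n+1$. Given the choices with smaller index, $(u'_{i-1})^{-1}$ is a fixed element of $X$. So we can choose $w_i\in v_iD$ with conditional law at most $2\kappa\omega$. Then $w_1\cdots w_{n+1}$ has law at most $(2\kappa\omega)^{*(n+1)}$. Moreover,
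\[v_1\cdots v_{n+1}=u_1(u_1')^{-1}\cdots u_n(u_n')^{-1}\,u_{n+1},
\qquad u_i(u'_i)^{-1}\in a_i(D^X)^2.\]
Moving the elements of $D$ to the right, we get $w_1\cdots w_{n+1}\in gu_{n+1}(D^{X^c})^c$ for some $c=c(n)$. So $\mu$ is $((2\kappa^2)^{n+1},(D^{X^c})^c)$-controlled on $A^n$.

Since $X=X^{-1}\subseteq AE^{-1}$, some $e\in E$ has $\mu(Ae^{-1})\geq1/(2\kappa)$. Let $\nu$ be the normalised restriction of $\mu e$ to $A$, so that $\nu\leq2\kappa\,\mu e$. If $\mu$ is controlled on $A^n$ by $\omega'$ with error set $D'$, then $\nu$ is controlled on $A^n$ by $2\kappa\,\omega'e$ with error set $e^{-1}D'e$. It remains to increase $c$ by one.
\end{proof}

\section{Preliminaries on Lie models}\label{s:prelim}

Let $G^*$ be a non-principal ultraproduct of a sequence of groups. We allow all internal objects in the structure, so \emph{definable} means internal, and \emph{$\bigwedge_\omega$-definable} means a countable intersection of definable sets. A definable measure is an ultraproduct of measures. Finitary statements apply to definable objects by {\L}o\'s's Theorem, and $\Nn_r(X)<\infty$ means that $\Nn_r(X)$ is a hypernatural number.

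We use $\aleph_1$-saturation freely. In particular, products of $\bigwedge_\omega$-definable sets are $\bigwedge_\omega$-definable, and a $\bigwedge_\omega$-definable subgroup has the form $T=\bigcap_iT_i$ with $T_i$ definable, symmetric and $T_{i+1}^2\subseteq T_i$.

Let $A$ be a definable symmetric set normalising such a $T$. The group $G=\langle A\rangle T$ is the union of its \emph{pieces} $A^nT$. A \emph{Lie model} of $G$ is a surjective homomorphism $\pi\colon H\to L$ from a subgroup $H\leq G$ to a Lie group, with kernel $K$, such that
\begin{enumerate}[label={(\roman*)}, wide]
\item each piece meets finitely many cosets of $H$, and meets both $H$ and $G\setminus H$ in $\bigwedge_\omega$-definable sets,
\item the preimage of a compact set is $\bigwedge_\omega$-definable and lies in a piece, and
\item the image of a $\bigwedge_\omega$-definable subset of $H$ lying in a piece is compact.
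\end{enumerate}
Conditions (ii) and (iii) say that $L=H/K$ carries the logic topology, as in \cite{HR}. The model is \emph{connected} if $L$ is. We will use the following theorem; see \cite{Tao14}.

\begin{fact}[Gleason--Yamabe]
Let $Q$ be a locally compact group and $V$ a neighbourhood of the identity. There are an open subgroup $Q'\leq Q$ and a compact normal subgroup $Q_0\trianglelefteq Q'$, with $Q_0\subseteq V$, such that $Q'/Q_0$ is a connected Lie group.
\end{fact}

\section{Building measures}\label{s:build}

In this section $G$ is a metric group and $X$ is a $(k,\delta)$-metric approximate subgroup, say $X^2\subseteq EX\D_\delta$ with $|E|\leq k$. We fix $r>0$ with $\Nn_r(X)<\infty$, and assume that $X$ is $(l,r_0)$-Lipschitz with $r_0\geq\max\{r,3l\delta\}$.

\begin{theo}\label{t:measure}
Suppose $\Lambda_r(X)\leq2^{2^j}$ with $j\in\N$. Then some probability measure on $X$ is $\big(2k^4,\ (2+l)r+(4j+1)l^2\delta\big)$-controlled on $X^2$.
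\end{theo}

\subsection{Paradoxes}
A \emph{paradox of radius $\rho$ and gain $t\geq0$} is a finite family of pairs $(g_a,f_a)$, with $g_a\in X$ and $f_a\colon G\to[0,1]$, such that
\[\sum_af_a(p)\leq1\ \text{ for all }p\in G,
\qquad
\sum_a\ \inf_{\D_\rho(g_ax)}f_a\geq t\ \text{ for all }x\in X.\]
The elements $g_a$ may repeat. Let $\gamma(\rho)$ be the supremum of the gains of the paradoxes of radius $\rho$.

\begin{lem}\label{l:duality}
\begin{enumerate}[label={\textup{(\arabic*)}}, wide]
\item If some probability measure on $X$ is $(\kappa,\rho)$-controlled on $X$, then $\gamma(\rho)\leq\kappa$.
\item If $\gamma(\rho)\leq\kappa$, then some probability measure on $X$ is $(\kappa,\rho+(1+l)r)$-controlled on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\mu$ is controlled by $\omega$, then any paradox of radius $\rho$ has gain
\[t\leq\sum_a\sum_x\mu(x)\inf_{\D_\rho(g_ax)}f_a\leq\sum_a\sum_pf_a(p)\,\omega(p)\leq\kappa.\]

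(2) Let $Z$ be an $r$-discretisation of $X$, and put $\rho'=\rho+r$. As $Z^2$ is finite, there are a finite $W\subseteq G$ and a map $p\mapsto\bar p$ from $G$ to $W$ such that $\D_{\rho'}(p)\cap Z^2=\D_{\rho'}(\bar p)\cap Z^2$. Consider non-negative variables $\mu(z)$, $\omega(p)$ and $\sigma(g,z,p)$, where $g,z\in Z$ and $p\in W$, the last being present only if $\dd(gz,p)\leq\rho'$. We minimise $\sum_p\omega(p)$ subject to
\[\sum_z\mu(z)=1,\qquad\sum_p\sigma(g,z,p)=\mu(z),\qquad\sum_z\sigma(g,z,p)\leq\omega(p).\]
This linear programme is feasible and bounded; let $t$ be its value. An optimal solution is a measure $\mu$ that is $(t,\rho')$-controlled on $Z$. By linear programming duality, there are real numbers $u(g,z)$ and $v(g,p)\geq0$ with
\[\sum_gu(g,z)\geq t,\qquad\sum_gv(g,p)\leq1,\qquad u(g,z)\leq v(g,p)\ \text{ if }\dd(gz,p)\leq\rho'.\]
For $g\in Z$, define $f_g(p)=v(g,\bar p)$. Given $x\in X$, choose $z\in Z$ with $\dd(x,z)\leq r$. If $p\in\D_\rho(gx)$, then $\dd(gz,\bar p)\leq\rho'$, so $f_g(p)\geq u(g,z)$. Hence $(g,f_g)_{g\in Z}$ is a paradox of radius $\rho$ and gain $t$, and $t\leq\kappa$.

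Finally, any $h\in X$ lies in $g\D_r$ for some $g\in Z$, and then $\dd(hz,gz)\leq lr$ for all $z\in Z$. So $\mu$ is $(\kappa,\rho'+lr)$-controlled on $X$.
\end{proof}

\subsection{Squaring a paradox}
The loss of radius in the next lemma is additive, and independent of the gain and of the size of the family.

\begin{lem}\label{l:square}
For every $\rho\geq0$, we have $\gamma(\rho+4l^2\delta)^2\leq k^3\,\gamma(\rho)$.
\end{lem}

\begin{proof}
Put $\rho^+=\rho+4l^2\delta$, and let $(g_a,f_a)_a$ be a paradox of radius $\rho^+$ and gain $t$. Write $u_a(x)$ for the infimum of $f_a$ on $\D_{\rho^+}(g_ax)$. We construct a paradox of radius $\rho$ and gain $t^2/k^3$.

For a triple $\theta=(b,e,a)$, where $a,b$ are indices and $e\in E$, put
\[h_\theta=g_be^{-1}g_a,\qquad F_\theta(p)=f_b(p)\,f_a(eg_b^{-1}p).\]
Summing over $a$, then $b$, then $e$, gives $\sum_\theta F_\theta\leq k$. Call $\theta$ \emph{admissible} if $h_\theta\in X^3\D_{l\delta}$. We have
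\[X^3\subseteq EX\D_\delta X\subseteq EX^2\D_{l\delta}\subseteq E^2X\D_{(1+l)\delta}.\]
So for each admissible $\theta$ we can fix a factorisation
\[h_\theta=e_\theta g_\theta d_\theta,\qquad e_\theta\in E^2,\quad g_\theta\in X,\quad d_\theta\in\D_{3l\delta}.\]
The new family consists of the pairs $(g_\theta,f_\theta)$ with $\theta$ admissible, where $f_\theta(p)=k^{-3}F_\theta(e_\theta p)$. For every $p$,
\[\sum_\theta f_\theta(p)\leq k^{-3}\sum_{e'\in E^2}\sum_\theta F_\theta(e'p)\leq1.\]

Now fix $x\in X$. For each $a$, choose $e_a\in E$ and $y_a\in X$ with $g_ax\in e_ay_a\D_\delta$. For any $b$, the triple $\theta=(b,e_a,a)$ satisfies
\[h_\theta x\in g_by_a\D_\delta.\]
Hence $h_\theta\in g_by_ax^{-1}\D_{l\delta}$, and $\theta$ is admissible. Take $p\in\D_\rho(g_\theta x)$, and put $q=e_\theta p$. Since $h_\theta x=e_\theta g_\theta x\cdot d_\theta^{\,x}$, we have $\dd(q,h_\theta x)\leq\rho+3l^2\delta$. By left invariance,
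\[\dd(q,g_by_a)\leq\rho^+\qquad\text{and}\qquad\dd(e_ag_b^{-1}q,\,g_ax)\leq\rho^+.\]
Thus $F_\theta(q)\geq u_b(y_a)u_a(x)$. Different pairs $(a,b)$ give different triples, so
\[\sum_\theta\ \inf_{\D_\rho(g_\theta x)}f_\theta\ \geq\ k^{-3}\sum_au_a(x)\sum_bu_b(y_a)\ \geq\ \frac{t^2}{k^3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
By Lemmas~\ref{l:hall}(2) and~\ref{l:duality}(1), $\gamma(r)\leq2^{2^j}$. By Lemma~\ref{l:square} and induction on $i$,
\[\gamma(r+4il^2\delta)\leq k^3\gamma(r)^{2^{-i}}.\]
Take $i=j$ and apply Lemma~\ref{l:duality}(2). We get a probability measure $\mu$ on $X$ that is $(2k^3,(2+l)r+4jl^2\delta)$-controlled on $X$, by $\omega$ say. Any $g\in X^2$ lies in $ex\D_\delta$ for some $e\in E$ and $x\in X$, and then $\dd(gz,exz)\leq l\delta$ for all $z\in X$. So $\sum_{e\in E}e\omega$ controls $\mu$ on $X^2$, with the radius increased by $l\delta$.
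\end{proof}

\section{Metric Lie Model Theorem}\label{s:main}

We first adapt the argument of Croot and Sisask to controlled measures.

\begin{prop}\label{p:CS}
Let $A$ be symmetric, and let $\mu$ be a probability measure on $A$ that is $(\kappa,D)$-controlled on $A$ and $(\kappa',D)$-controlled on $P$. Put $\beta=\mu*\mu$. Let $\varepsilon>0$, and let $s\geq4\kappa/\varepsilon^2$ be an integer. Then there is $F\subseteq P$ with $|F|\leq2\kappa'^{\,s}$ such that every $g\in P$ satisfies
\[\tau_{(D^A)^6}(g\beta,h\beta)\leq\varepsilon\quad\text{for some }h\in F.\]
\end{prop}

\begin{proof}
Let $\omega$ and $(\lambda_x)_{x\in A}$ witness control on $A$, and put $\lambda=\sum_x\mu(x)\lambda_x$. Then $\tau_D(\beta,\lambda)=0$. Let $x_1,\ldots,x_s$ be independent with law $\mu$. For each $p$, the variable $\lambda_{x_i}(p)$ has mean $\lambda(p)$ and variance at most $\omega(p)\lambda(p)$. Therefore
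\[\mathbb E\,\Big\|\frac1s\sum_i\lambda_{x_i}-\lambda\Big\|_1\leq\sum_p\sqrt{\frac{\omega(p)\lambda(p)}s}\leq\sqrt{\frac\kappa s}\leq\frac\varepsilon2.\]
Call $\bar x=(x_1,\ldots,x_s)$ \emph{good} if this norm is at most $\varepsilon$. This has probability at least $1/2$. Writing $\beta_{\bar x}=\frac1s\sum_ix_i\mu$, we get from \eqref{e:triangle} that $\tau_{D^2}(\beta,\beta_{\bar x})\leq\varepsilon/2$ for good $\bar x$.

Let $\omega'$ witness control on $P$. For $g\in P$, let $L_g$ be the set of $\bar w\in G^s$ such that $w_i\in gx_iD$ for all $i$, for some good $\bar x$. Using $s$ independent copies of the coupling for $g$, we find $(\omega')^{\otimes s}(L_g)\geq1/2$. The total mass of $(\omega')^{\otimes s}$ is at most $\kappa'^{\,s}$. So a maximal $F\subseteq P$ for which the sets $L_h$, $h\in F$, are pairwise disjoint has $|F|\leq2\kappa'^{\,s}$.

Given $g\in P$, some $L_h$ with $h\in F$ meets $L_g$. So there are good $\bar x,\bar x'$ with $hx_i'\in gx_iD^2$ for all $i$. Then $hx'_iz\in gx_iz(D^A)^2$ for all $z\in A$, which gives $\tau_{(D^A)^2}(g\beta_{\bar x},h\beta_{\bar x'})=0$. As $D\subseteq D^A$, we conclude by \eqref{e:triangle}.
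\end{proof}

Now let $G^*$ be an ultraproduct as in Section~\ref{s:prelim}, and $T=\bigcap_iT_i$ a $\bigwedge_\omega$-definable subgroup. A definable probability measure is \emph{controlled modulo $T$} on $P$ if it is $(\kappa,D)$-controlled on $P$ for some standard $\kappa$ and some definable symmetric $D\subseteq T$.

\begin{prop}\label{p:model}
Let $X$ and $A$ be definable symmetric sets normalising $T$, with definable probability measures $\mu$ on $X$ and $\nu$ on $A$. Suppose that, modulo $T$, both measures are controlled on every $A^n$ and $\mu$ is controlled on $X$. Then $G=\langle A\rangle T$ has a connected Lie model $\pi\colon H\to L$ with $T\leq K\subseteq X^4T$ such that
\begin{enumerate}[label={\textup{(\arabic*)}}, wide]
\item every piece is covered by finitely many translates of $H\cap A^2T$,
\item $H$ is generated by $H\cap X^4T$, and
\item $\pi(H\cap A^2)$ is a compact neighbourhood of the identity.
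\end{enumerate}
\end{prop}

\begin{proof}
For $g,h\in G^*$, define
\[\varrho(g,h)=\max_{\beta\in\{\mu*\mu,\ \nu*\nu\}}\ \sup_i\ \st\,\tau_{T_i}(g\beta,h\beta),\]
where $\st$ is the standard part. By \eqref{e:triangle}, $\varrho$ is a left-invariant pseudometric. Its closed balls are $\bigwedge_\omega$-definable. For $t\in T$ we have $\varrho(t,1)=0$, since $ty\in yT$ for all $y\in X^2\cup A^2$. By \eqref{e:support} and saturation,
\[U\coloneqq\{g\in G^*\sth\varrho(g,1)<1\}\subseteq X^4T\cap A^4T.\]
By Proposition~\ref{p:CS}, applied to each of the two measures with $P=A^n$, every piece of $G$ is totally bounded for $\varrho$.

The group $G$ acts by isometries on the separable metric space obtained from $(G,\varrho)$ by identifying points at distance $0$. Let $q\colon G\to Q$ be the map onto its image in the isometry group, with the topology of pointwise convergence. Then $T\leq\ker q$, and $Q$ is a metrisable topological group. If $x_0=1,x_1,\ldots$ is $\varrho$-dense in $G$, the topology is given by the pseudometrics
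\[\varrho_j(g,h)=\max_{i\leq j}\varrho(gx_i,hx_i).\]
Every piece is totally bounded for each $\varrho_j$, because its right translate by $x_i$ lies in a piece.

\emph{If $P$ is a $\bigwedge_\omega$-definable subset of a piece, then $q(P)$ is compact.} Indeed, any sequence in $P$ has a subsequence $(g_j)_{j\geq1}$ with $\varrho_j(g_j,g_{j'})\leq1/j$ for $j\leq j'$. By saturation, some $g\in P$ has $\varrho_j(g_j,g)\leq1/j$ for all $j$. Then $q(g_j)\to q(g)$.

The set $V=q(U)$ is open, satisfies $q^{-1}(V)=U$, and lies in the compact set $q(A^4)$. So $Q$ is locally compact.

\emph{If $C\subseteq Q$ is compact, then $q^{-1}(C)$ is $\bigwedge_\omega$-definable and lies in a piece.} It lies in a piece because finitely many translates of $V$ cover $C$. For each $j\geq2$, cover it by finitely many closed $\varrho_j$-balls of radius $1/j$ centred in it. As $C$ is closed, the intersection over $j$ of these finite unions is $q^{-1}(C)$.

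\emph{The compact set $C=q(A^2)$ is a neighbourhood of the identity.} Suppose not. Given $c_1,\ldots,c_{j-1}\notin C$, the elements $c\in V$ with $c^{-1}c_i\notin C$ for all $i<j$ form a neighbourhood of the identity. So one of them, $c_j$, lies outside $C$. Lifting the sequence $(c_j)$ to $A^4$ gives infinitely many elements with $g^{-1}h\notin A^2T$ for any two of them. This contradicts Lemma~\ref{l:packing} for $\nu$.

Take $Q'$ and $Q_0\subseteq V$ from the Gleason--Yamabe Theorem. Put $H=q^{-1}(Q')$ and $K=q^{-1}(Q_0)$, and let $\pi\colon H\to L=Q'/Q_0$ be the induced map. Since $Q'$ is open and closed and $Q_0$ is compact, the three statements in italics show that $\pi$ is a Lie model satisfying (3). Also $T\leq K\subseteq U\subseteq X^4T$. The set $H\cap U$ contains $K$ and has open image in the connected group $L$, so it generates $H$. This gives (2).

For (1), note that $A^n$ meets finitely many cosets $gH$. In each set $A^n\cap gH$, take a maximal subset $F$ with $f^{-1}f'\notin A^2T$ for $f\neq f'$. It is finite by Lemma~\ref{l:packing}, and $A^n\cap gH\subseteq F(H\cap A^2T)$. Finally, $H\cap A^2T$ is invariant under right multiplication by $T$.
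\end{proof}

We can now prove the main theorem in full.

\begin{theo}[Metric Lie Model]\label{t:main}
Fix integers $k,l\geq1$. Let $G^*$ be a non-principal ultraproduct of metric groups, let $(r_i)_{i\in\N}$ be positive hyperreals with $2r_{i+1}\leq r_i$, and put $T=\bigcap_i\D_{r_i}$. Let $X$ be a definable, symmetric, $(l,r_0)$-Lipschitz set. Assume one of the following.
\begin{enumerate}[label={\textup{(\Alph*)}}, wide]
\item $X$ is a $(k,\delta)$-metric approximate subgroup and, for every $i$,
\[0<\delta\leq r_i,\qquad\Nn_{r_i}(X)<\infty,\qquad\Lambda_{r_i}(X)\leq2^{2^{r_i/\delta}}.\]
\item For every $i$ there is $0<r\leq r_i$ with $\Nn_r(X^3)\leq k\Nn_r(X)<\infty$.
\item For every $i$ there is $0<r\leq r_i$ with $\Nn_r(X^2)\leq k\Nn_r(X)<\infty$.
\end{enumerate}
Then $X$ is covered by $2k$ translates of a definable symmetric set $A\subseteq X^2$ for which the conclusion of Proposition~\ref{p:model} holds. In cases \textup{(A)} and \textup{(B)} one can take $A=X$.
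\end{theo}

\begin{proof}
By the Lipschitz condition, $X$ normalises the subgroup $T$.

Assume (A). As $\delta\leq r_i$ for all $i$, we have $3l\delta\leq r_0$. Apply Theorem~\ref{t:measure} with $r=r_i$ and $j=\lceil r_i/\delta\rceil$. For every $i$, we get a definable probability measure on $X$ that is $(2k^4,12l^2r_i)$-controlled on $X^2$. By saturation, there is one, $\mu$, that is $(2k^4,\rho)$-controlled on $X^2$ with $\D_\rho\subseteq T$. Under (B), Lemma~\ref{l:hall}(1) and saturation give the same with $k$ in place of $2k^4$. In both cases, Lemma~\ref{l:tripling} shows that $\mu$ is controlled modulo $T$ on every $X^n$. Apply Proposition~\ref{p:model} with $A=X$ and $\nu=\mu$.

Under (C), Lemma~\ref{l:hall}(1) and saturation give a measure $\mu$ on $X$ that is $(k,\rho)$-controlled on $X$ with $\D_\rho\subseteq T$. Lemma~\ref{l:doubling} then provides $A$ and $\nu$ as required by Proposition~\ref{p:model}.
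\end{proof}

Taking $l=1$ and $r_i=2^{-i}$ gives Theorems~\ref{t:easy} and~\ref{t:onescale}, apart from the optimality of the exponent, which is Remark~\ref{r:four}.

\begin{rmk}
The hypotheses under which Lie models are obtained in \cite[Theorem 20]{HR} and \cite[Corollary 2]{RW} both imply (B). In (A), the numbers $r_i/\delta$ are infinite. So (A) allows the ratios $\Nn_{r_i}(X^2)/\Nn_{r_i}(X)$ to be arbitrary finite numbers, and also infinite ones up to the stated bound.
\end{rmk}

\section{Applications}\label{s:app}

In this section the metrics are bi-invariant, so balls at the identity are invariant under conjugation. By \eqref{e:triangle} and \eqref{e:support}, if $\beta$ is a probability measure on $X^2$, then
\begin{equation}\label{e:iterate}
\tau_\rho(g_i\beta,\beta)\leq\tfrac1{2n}\ \text{ for }i=1,\ldots,n
\quad\Longrightarrow\quad g_1\cdots g_n\in X^4\D_{n\rho}.
\end{equation}

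\begin{proof}[Proof of Corollary~\ref{c:doubling}]
Take $\mu$ from Lemma~\ref{l:hall}(1), and put $\beta=\mu*\mu$ and
\[Y=\{g\in X^2\sth\tau_{6r}(g\beta,\beta)\leq\tfrac1{2n}\}.\]
This set is symmetric, and $Y^n\subseteq X^4\D_{6nr}$ by \eqref{e:iterate}. Proposition~\ref{p:CS}, with $A=P=X$ and $s=16kn^2$, gives $X\subseteq FY$ with $|F|\leq2k^s$.
\end{proof}

For the other two corollaries, apply Theorem~\ref{t:measure} with $j=\lceil\log_2\log_2(4\Lambda_r(X))\rceil$. It gives a probability measure $\mu$ on $X$ that is $(\kappa,9R)$-controlled on $X^2$, where $\kappa=2k^4$. By Lemma~\ref{l:tripling}, $\mu$ is $(\kappa^n,9nR)$-controlled on $X^n$ for every $n\geq1$.

\begin{proof}[Proof of Corollary~\ref{c:normal}]
Put $\beta=\mu*\mu$, $\rho=54(n+1)R$, $s=256\kappa n^2$ and $c_0=2\kappa^{(n+1)s}$. Write $g\sim h$ if $\tau_\rho(g\beta,h\beta)\leq1/(8n)$. This relation is symmetric and invariant under left translations. By Proposition~\ref{p:CS}, there are $F'\subseteq X^n$ and $F\subseteq X^{n+1}$, of size at most $c_0$, such that each element of $X^n$ is related to one of $F'$ and each element of $X^{n+1}$ to one of $F$.

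Colour each $y\in X$ by a map $\chi\colon F'\to F$ with $yf\sim\chi(f)$ for all $f\in F'$. There are at most $c=c_0^{c_0}$ colours. Let $Y$ be the set of quotients $y^{-1}y'$ of elements of equal colour. It is symmetric, and $c$ translates of it cover $X$.

Let $y,y'$ have colour $\chi$ and let $x\in X^n$. Choosing $f\in F'$ with $x\sim f$, we get
\[yx\sim yf\sim\chi(f)\sim y'f\sim y'x.\]
Hence $\tau_{4\rho}(x^{-1}gx\beta,\beta)\leq1/(2n)$ for all $g\in Y$. By \eqref{e:iterate}, $x^{-1}Y^nx\subseteq X^4\D_{4n\rho}$, and $4n\rho\leq500n^2R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exponent}]
Suppose that, for each $m\geq1$, there is a counterexample $(G_m,X_m,R_m)$ for $c=m$. In a non-principal ultraproduct, let $R$ and $M$ be the classes of $(R_m)_m$ and $(m)_m$, and put $T=\bigcap_i\D_{2^{-i}MR}$. Then $T$ contains $\D_{nR}$ for every $n\in\N$. So Proposition~\ref{p:model} applies with $A=X$ and $\nu=\mu$.

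Every element of the neighbourhood $\pi(H\cap X^2)$ has order dividing $N$. Hence $L$ has no non-trivial one-parameter subgroup and, being connected, is trivial. Thus $H=K\subseteq X^4T$. Put $Y=H\cap X^4$. Both $Y$ and $X^4\setminus Y$ are $\bigwedge_\omega$-definable, so $Y$ is definable.

We have $H=YT$. So $Y^2\subseteq Y\D_{MR}$, and finitely many translates of $Y\D_{MR}$ cover $X$. Also $k^3$ translates of $X\D_{3\delta}$ cover $X^4\supseteq Y$, and $\delta\leq R$. By {\L}o\'s's Theorem, some $(G_m,X_m,R_m)$ is not a counterexample.
\end{proof}

\section{Digression on sharpness}\label{s:sharp}

The double logarithm in the radius of Theorem~\ref{t:measure} is necessary, even for $k=1$ and abelian groups.

\begin{prop}\label{p:sharp}
For every $n\geq1$, there is a $(1,1)$-metric approximate subgroup $X$ of a finite abelian metric group, with $|X|\leq2^{2^{2n}}$, such that the following holds for all $\rho<n/2$. If a probability measure on $X$ is $(\kappa,\rho)$-controlled on $X$, then $\kappa\geq2^n-1$. In particular, $\Nn_\rho(X^2)\geq(2^n-1)\Nn_\rho(X)$.
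\end{prop}

\begin{proof}
Let $G$ be the additive group of matrices over $\F_2$ with $4^n$ rows and $n$ columns. The distance from a matrix to $0$ is the largest Hamming weight of its rows. The \emph{level} of a row is the position of its last non-zero entry, or $0$ for the zero row. Put
\[X=\{x\in G\sth\text{for }j=1,\ldots,n,\text{ at most }2^{n-j}\text{ rows of }x\text{ have level}\geq j\}.\]

Take $x,y\in X$, and delete the last non-zero entry of every non-zero row of $x+y$. This moves $x+y$ by at most $1$. A row of the result has level at least $j$ only if the same row of $x$ or of $y$ has level at least $j+1$. There are at most $2\cdot2^{n-j-1}$ such rows, and none if $j=n$. So the result lies in $X$, and $X+X\subseteq X+\D_1$.

An element of $X$ has at most $2^{n-1}$ non-zero rows. There are at most $8^n$ matrices with at most one non-zero row, so $\log_2|X|\leq3n2^{n-1}\leq2^{2n}$.

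Let $g_i\in X$ be the matrix with all ones in row $i$ and zeros elsewhere. Call a row \emph{heavy} if its weight exceeds $n/2$. Let $B_i$ be the set of matrices in which row $i$ is heavy and at most $2^n$ rows are heavy. Put $f_i=2^{-n}1_{B_i}$, so that $\sum_if_i\leq1$. If row $i$ of $x\in X$ is zero and $\rho<n/2$, then $\D_\rho(g_i+x)\subseteq B_i$. Hence $(g_i,f_i)_i$ is a paradox of radius $\rho$ and gain $2^{-n}(4^n-2^{n-1})\geq2^n-1$. We conclude by Lemmas~\ref{l:duality}(1) and~\ref{l:hall}(1).
\end{proof}

After rescaling so that $\delta=1/n$, these sets have $|X|\leq2^{2^{2/\delta}}$, and their ultraproduct carries no measure controlled modulo the infinitesimals. They therefore lie just outside condition (c) of Theorem~\ref{t:easy}.

\begin{rmk}\label{r:four}
In Theorem~\ref{t:onescale}(1), one cannot require $K\subseteq X^3T$. We use Ruzsa's niveau sets; see \cite{Gr}. Give $G_m=\F_2^m\times\F_2$ the discrete metric, so that $T$ is trivial. Put $X_m=\{0\}\cup(B_m\times\{1\})$, where $B_m$ is the Hamming ball of radius $m/2-\sqrt m$. The density of $X_m$ is bounded below for large $m$, so the hypothesis holds, and $X^5=G^*$.

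A connected Lie group of exponent $2$ is trivial, so $K=H$ is definable of finite index. If $K\subseteq X^3$, then $B_m+B_m$ contains a subspace of bounded codimension $d$ for infinitely many $m$. Such a subspace projects onto some $m-d$ coordinates, so it contains a vector of weight at least $m-d$. But the weights in $B_m+B_m$ are at most $m-2\sqrt m$.
\end{rmk}

The sets of Proposition~\ref{p:sharp} have $k=1$, and so have trivial Lie models. They mark the limit of the method, and leave the following open.

\begin{question}
Does Theorem~\ref{t:easy} remain true if (c) is replaced by the assumption that $\Nn_\varepsilon(X_m)<\infty$ for each $\varepsilon>0$ and all large $m$?
\end{question}

\end{document}
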